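\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\C}[1]{{\mathcal #1}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\St}{{\rm St}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\nn}{\widehat{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pf}{Pf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The size of the factors in bounded generation and bounded width theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

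\begin{abstract}
Many arithmetic groups are bounded products of unipotent subgroups, of conjugacy classes or of commutators. We show that, if Vojta's main conjecture holds, no such theorem can be efficient. A finitely generated linear group in characteristic zero that is not virtually solvable always has elements admitting no bounded factorization into elements of given solvable subgroups, conjugates of given elements and commutators with at most linear growth of word length. In particular, bounded generation of $\SL_3(\mathbb{Z})$ then requires entries of superpolynomial size. For $\SL_n(\mathbb{F}_q[T])$ we prove a counting version unconditionally, provided $q$ is large in terms of the number of factors and the permitted growth of degrees.
\end{abstract}

\maketitle

\section{Introduction}

A subset $X$ of a group \textit{boundedly generates} it if every element is a product of a bounded number of elements of $X$. Carter and Keller \cite{CK} proved that the elementary matrices boundedly generate $\SL_n$ over a ring of algebraic integers for $n\geq 3$. Over function fields the bound does not even depend on the field:

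\begin{theorem}\cite[Theorem~1.3]{Trost}\label{trost}
For $n\geq 3$ and $\C O_K$ the ring of integers of a global function field, $(3n^2-n)/2+50$ elementary matrices suffice to write any element of $\SL_n(\C O_K)$.
\end{theorem}

Kunyavskii, Plotkin and Vavilov \cite{KPV} have since obtained uniform bounds for all Chevalley groups of rank at least two. There are related theorems for conjugacy classes and for commutators and other words \cite{Morris07,AM19}, also in some cocompact lattices \cite{AM23}. Vaserstein \cite{Vas} showed that $\SL_2(\mathbb{Z})$ is the image of a single polynomial map.

These results count the factors but say little about their size. The Carter--Keller method, for instance, raises a matrix to a power comparable to its entries, so it produces exponentially large numbers. For geometric applications one wants factors of polynomial size, or equivalently of comparable word length. This can be achieved if one allows larger building blocks:

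\begin{theorem}\cite[Corollary~3]{LMR}
Each $A\in\SL_n(\mathbb{Z})$ is a product of $n^2-n$ matrices from the standard copies of $\SL_2(\mathbb{Z})$, whose norms are bounded by a fixed polynomial in $\|A\|$.
\end{theorem}

Witte Morris \cite{Morris20} calls this \textit{quasi-isometric bounded generation} and extends it to all isotropic arithmetic groups, using subgroups of $\mathbb{Q}$-rank one. As far as we know, the literature does not decide whether elementary matrices or commutators can take the place of these subgroups, even in $\SL_3(\mathbb{Z})$. The closest negative results are of a different kind. Corvaja, Rapinchuk, Ren and Zannier \cite{CRRZ} exclude bounded generation by cyclic groups of semisimple elements, and van der Kallen \cite{vdK} excludes bounded elementary generation of $\SL_n(\mathbb{C}[T])$. In both cases there is no bounded factorization at all.

The goal of this paper is to show that van der Kallen's obstruction survives over number rings, where it forces the factors to be large. One definition covers all the cases above.

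\begin{definition}
Let $B$ be a commutative ring. A \textit{basic factor} in $\SL_n(B)$ is an upper or lower triangular matrix $b\in\SL_n(B)$, or a commutator $b=[g,g']=gg'g^{-1}g'^{-1}$ together with the matrices $g,g'\in\SL_n(B)$. Its \textit{parameters} are the entries of $b$ in the first case and those of $g$ and $g'$ in the second.
\end{definition}

We write $|\cdot|$ for the word length in a finitely generated group and $h$ for the absolute logarithmic Weil height.

\begin{theorem}\label{main_thm}
Assume Vojta's main conjecture (Conjecture~\ref{vojta}). Let $R$ be a ring of $S$-integers in a number field, $\Gamma$ a finitely generated group and $\rho:\Gamma\to\SL_n(R)$ a homomorphism whose image is not virtually solvable. Then for all $L,C\in\mathbb{N}$ there is an $A\in[\Gamma,\Gamma]$ such that $\rho(A)$ is not a product of $L$ basic factors in $\SL_n(R)$ with parameters of height at most $C(|A|+1)$.
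\end{theorem}

The factors need not lie in $\rho(\Gamma)$, and the image of $\rho$ may be a non-uniform lattice, a cocompact lattice or a thin group.

\begin{corollary}\label{cor_groups}
Assume Vojta's main conjecture. Let $\Gamma$ be a finitely generated linear group in characteristic zero that is not virtually solvable. Let $\Lambda_1,\dots,\Lambda_s$ be virtually solvable subgroups, $\Sigma\subset\Gamma$ a finite set and $L,C\in\mathbb{N}$. Then some $A\in[\Gamma,\Gamma]$ is not a product of at most $L$ elements of the forms
\begin{equation*}
\lambda\quad(\lambda\in\Lambda_1\cup\dots\cup\Lambda_s),\qquad g\sigma g^{-1}\quad(\sigma\in\Sigma),\qquad[g,g']
\end{equation*}
with $\lambda,g,g'\in\Gamma$ of word length at most $C(|A|+1)$.
\end{corollary}

\begin{corollary}\label{cor_Z}
Assume Vojta's main conjecture. Let $n\geq2$ and $L,C\in\mathbb{N}$, and let $\|A\|$ be the largest absolute value of an entry of $A$.
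\begin{enumerate}
\item Some $A\in\SL_n(\mathbb{Z})$ is not a product of $L$ elementary matrices and commutators of integer matrices with all parameters at most $(2\|A\|)^C$ in absolute value.
\item For every polynomial map $P:\mathbb{Z}^m\to\SL_n(\mathbb{Z})$, some $A\in\SL_n(\mathbb{Z})$ is not of the form $P(t)$ with $\max_i|t_i|\leq(2\|A\|)^C$.
\end{enumerate}
\end{corollary}

In the setting of Theorem~\ref{trost} a counting argument can replace the conjecture when the field of constants is large. For $d\geq2$ let $\C M_d$ be the set of matrices
\begin{equation}\label{shape}
\begin{pmatrix}a&b\\c&e\end{pmatrix}\oplus I_{n-2}\in\SL_n(\mathbb{F}_q[T]),\qquad b\text{ monic and squarefree of degree }d,\quad\deg a,\deg e<d.
\end{equation}
Such a matrix is determined by the coprime pair $(a,b)$, and $|\C M_d|\geq(q-1)^{2d}$.

\begin{theorem}\label{ff_thm}
For $n\geq2$ and $L\in\mathbb{N}$ there is an $N\in\mathbb{N}$ such that, for all $q$, $d$ and $C\in\mathbb{N}$, at most
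\begin{equation*}
3^L\,(2nL)^{2n^2L(Cd+1)+2d}\,q^{d+N}
\end{equation*}
elements of $\C M_d$ are products of $L$ basic factors in $\SL_n(\mathbb{F}_q[T])$ with parameters of degree at most $Cd$. If $q>4(2nL)^{2n^2LC+2}$, then their proportion in $\C M_d$ tends to zero exponentially as $d\to\infty$.
\end{theorem}

So the number of factors in Theorem~\ref{trost} is independent of $q$, but for large $q$ most matrices of large degree $d$ need factors of degree at least a constant times $d\log q$.

\begin{remark}
We stress two limitations. Theorem~\ref{main_thm} and its corollaries are conditional, and only Theorem~\ref{ff_thm} is unconditional. Moreover, we do not settle whether $\SL_n(\mathbb{Z}[T])$ is boundedly elementary generated, which is the question that motivated this work.
\end{remark}

The idea of playing a long word against a short one in $K_2$, and of detecting the difference by the rank of a $2$-form, is van der Kallen's \cite{vdK}. It needs many algebraically independent constants, which $\mathbb{Z}$ does not have. Our substitute is to look at integers on two scales and to treat those of much smaller height as constants. The new point is Lemma~\ref{small_form}: under Vojta's conjecture, a logarithmic $2$-form that is regular along a sequence of integral points is defined over these constants, up to an error of bounded rank. Section~2 collects background on heights, logarithmic forms and a central extension of $\SL_n$. Section~3 proves Theorem~\ref{main_thm} and its corollaries, Section~4 proves Theorem~\ref{ff_thm}, and Section~5 lists open problems.

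\section{Basic definitions and notions}

\subsection{Heights and Vojta's conjecture}

We refer to \cite{BG} for the theory of heights. Fix a finite set of places of $\mathbb{Q}$ containing the archimedean one. In every number field, $S$ denotes the set of places above it. Let $E$ be a Cartier divisor on a projective variety over a number field. We normalize its local heights so that their sum is the absolute height $h_E$, and we write $N_S(E,P)$ for the sum over the places outside $S$.

\begin{conjecture}\cite[Conjecture~3.4.3]{Vojta}\label{vojta}
Let $X$ be a smooth projective variety over a number field $K$, $D$ a simple normal crossings divisor, $H$ an ample divisor and $\varepsilon>0$. Then all $P\in X(K)$ outside a proper closed subset satisfy
\begin{equation*}
h_{K_X+D}(P)\leq N_S(D,P)+\varepsilon h_H(P)+O(1).
\end{equation*}
\end{conjecture}

We assume this for all $K$ and $S$. Ultrapowers are a convenient way to use it. They enter bounded generation through the work of Carter, Keller and Paige \cite{Morris07}, and limits of rescaled heights are familiar from the globally valued fields of Ben Yaacov and Hrushovski.

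Fix a non-principal ultrafilter $\C U$ on $\mathbb{N}$. The phrase \textit{almost all $k$} and all limits refer to $\C U$. Let $\mathfrak{K}\supset\Qb$ be the union of the ultrapowers $K^{\mathbb{N}}/\C U$ over all number fields $K$. For $z=(z_k)\in\mathfrak{K}$ put
\begin{equation*}
\hh(z):=\lim h(z_k)/k,\qquad\nn(z):=\lim N_S(\infty,z_k)/k,
\end{equation*}
where $\infty$ is the point at infinity of $\mathbb{P}^1$. Thus $\nn$ measures denominators outside $S$. Define
\begin{equation*}
\mathfrak{F}:=\{z\mid\hh(z)<\infty\},\qquad\mathfrak{k}:=\{z\mid\hh(z)=0\},\qquad\mathfrak{O}:=\{z\in\mathfrak{F}\mid\nn(z)=0\}.
\end{equation*}
By the elementary height inequalities, $\Qb\subset\mathfrak{k}\subset\mathfrak{F}$ are fields, $\mathfrak{k}$ is algebraically closed in $\mathfrak{F}$, and $\mathfrak{O}$ is a ring containing $\mathfrak{k}$. A sequence of $S$-integers of height $O(k)$ in a fixed number field defines an element of $\mathfrak{O}$.

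Let $F\subset\mathfrak{F}$ be finitely generated over $\Qb$ and let $X$ be a normal projective model of $F$. The inclusion $F\subset\mathfrak{K}$ gives points $P_k$ of $X$ over a fixed number field. Any given proper closed subset contains $P_k$ for almost no $k$. For a Cartier divisor $E$ on $X$ put
\begin{equation*}
\hh(E):=\lim h_E(P_k)/k,\qquad\nn(E):=\lim N_S(E,P_k)/k.
\end{equation*}
These limits are finite and have the following properties.
\begin{enumerate}
\item[(H1)] Both are additive in $E$ and invariant under pull-back along morphisms of models induced by inclusions of subfields of $\mathfrak{F}$. Further, $\hh(E)$ depends only on the linear equivalence class of $E$.
\item[(H2)] If $E$ is effective, then $0\leq\nn(E)\leq\hh(E)$. Hence $\hh(E)\geq0$ if $E$ is pseudo-effective, because $E+\varepsilon H$ then has an effective multiple for $H$ ample and every rational $\varepsilon>0$.
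\item[(H3)] If $f\in F$ defines a morphism $X\to\mathbb{P}^1$ with polar divisor $E$, then $\hh(f)=\hh(E)$ and $\nn(f)=\nn(E)$. Passing to a blow-up, it follows that $\hh(f)\leq\hh(E_2)$ whenever $\dv f=E_1-E_2$ with $E_1,E_2$ effective.
\item[(H4)] If $X$ is smooth and $D$ has simple normal crossings, then Conjecture~\ref{vojta} gives $\hh(K_X+D)\leq\nn(D)$.
\end{enumerate}

\subsection{Logarithmic forms and foliations}

Differentials in Sections 2 and 3 are taken over $\Qb$. Let $F$ be a finitely generated extension of $\Qb$. For a subfield $\Qb\subset F_0\subset F$ we regard $\Omega^p_{F_0}$ as a subspace of $\Omega^p_F$. The \textit{rank} of a $2$-form is the rank of its skew-symmetric matrix, so it is subadditive. We call a $p$-form \textit{logarithmic} if it is a $\Qb$-linear combination of forms $\dlog f_1\wedge\dots\wedge\dlog f_p$ with $f_i\in F^*$. Such forms are closed.

\begin{lemma}\label{poles}
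Let $\theta\in\Omega^p_{F_0}$ be logarithmic as a form on $F$. Let $v$ be a divisorial valuation of $F_0$ and $w$ a divisorial valuation of $F$ lying over it. Then $\theta$ has at most a simple pole at $v$, and if it has a pole at $v$, then it has one at $w$.
\end{lemma}

\begin{proof}
Let $t$ and $s$ be uniformizers at $v$ and $w$, and let $e=w(t)$. Choose units $y_j$ at $v$ whose residues form a transcendence basis of the residue field. Extend them by units $z_l$ at $w$ to such a system for $w$. The $\C O_w$-module $\Lambda$ with basis $\dlog s,dy_j,dz_l$ contains $\dlog f$ for all $f\in F^*$. Since $\dlog t-e\dlog s$ is regular at $w$, the forms $\dlog t,dy_j,dz_l$ are also a basis of $\Lambda$. Write
\begin{equation*}
\theta=\sum_Ia_I\dlog t\wedge dy_I+\sum_Jb_J\,dy_J,\qquad a_I,b_J\in F_0.
\end{equation*}
As $\theta\in\bigwedge^p\Lambda$, all coefficients lie in $\C O_w\cap F_0=\C O_v$. This proves the first statement. If $\theta$ has a pole at $v$, then some $a_I$ is a unit, so the residue $e\sum\bar a_I\,d\bar y_I$ of $\theta$ at $w$ is not zero.
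\end{proof}

Every divisorial valuation of $F_0$ lies under one of $F$, so the first statement holds for all $v$.

Let $X$ be a smooth projective model of $F$ and $\theta\neq0$ a rational $p$-form. Let $\dv\theta$ be its divisor of zeros minus its divisor of poles. Suppose that $\theta$ is closed and \textit{decomposable}, that is, a product of $1$-forms. Then the vector fields $\partial$ with $\iota_\partial\theta=0$ form a foliation $\C K\subset T_X$ of corank $p$. The form $\theta$ is a rational section of the determinant of the conormal sheaf of $\C K$, so
\begin{equation}\label{adjunction}
K_X\sim K_{\C K}+\dv\theta,\qquad\text{where }\C O_X(K_{\C K})=(\det\C K)^{-1}.
\end{equation}
We need the following consequence of the algebraicity criterion of Campana and P\u{a}un \cite[Theorem~1.1]{CP}, which builds on work of Bogomolov and McQuillan.

\begin{theorem}\cite[Theorem~3.1]{LLM}\label{foliation}
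Let $\C K$ be a foliation on a smooth projective variety. If $K_{\C K}$ is not pseudo-effective, then $\C K$ contains a non-zero algebraically integrable foliation.
\end{theorem}

The conclusion means that the function field $F$ has a subfield $F_1$ of smaller transcendence degree such that all $F_1$-derivations of $F$ are tangent to $\C K$. The theorem is stated over $\mathbb{C}$. It follows over $\Qb$ by specializing the coefficients of a transcendence basis of $F_1$.

\subsection{A central extension}

Let $B$ be a commutative $\Qb$-algebra and $\SL(B)=\bigcup_n\SL_n(B)$. For $g,g'\in\SL(B)$ put
\begin{equation*}
(g\,|\,g'):=\tr\bigl(g^{-1}dg\wedge dg'\,g'^{-1}\bigr)\in\Omega^2_B.
\end{equation*}
This is the Polyakov--Wiegmann cocycle used for group valued moment maps \cite{AMM}. The Leibniz rule gives $(g|g')+(gg'|g'')=(g|g'g'')+(g'|g'')$. Hence
\begin{equation*}
E(B):=\SL(B)\times\Omega^2_B,\qquad(g,\alpha)(g',\alpha'):=(gg',\alpha+\alpha'+(g|g'))
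\end{equation*}
is a central extension of $\SL(B)$. As $\tr(\eta\wedge\eta)=0$ for every matrix $\eta$ of $1$-forms, we have $(g,\alpha)^{-1}=(g^{-1},-\alpha)$.

We lift a triangular basic factor $b$ to $(b,0)$ and a commutator $[g,g']$ to $[(g,0),(g',0)]$. For a sequence $\mathbf{b}=(b_1,\dots,b_L)$ of basic factors, define $\omega(\mathbf{b})\in\Omega^2_B$ by requiring the product of the lifts to be $(b_1\cdots b_L,\omega(\mathbf{b}))$. Then $\omega(\mathbf{b})$ is a universal polynomial expression in the parameters and their differentials. In particular, over a field,
\begin{equation}\label{short}
\rk\omega(\mathbf{b})\leq2Ln^2.
\end{equation}

The next lemma is a version of the known fact that the symplectic form of a character variety comes from $K_2$, see \cite[Section~15]{FG}. We use the notation of \cite{Milnor} for the Steinberg group $\St(F)$ and its elements $x_{ij},w_{ij},h_{ij}$.

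\begin{lemma}\label{log_lemma}
Let $F\supset\Qb$ be a field. If two sequences $\mathbf{a}$ and $\mathbf{b}$ of basic factors in $\SL_n(F)$ have the same product, then $\omega(\mathbf{a})-\omega(\mathbf{b})$ is logarithmic.
\end{lemma}

\begin{proof}
Order the indices in any way. If $g,g'$ are upper triangular for this order and one of them is unipotent, then $(g|g')=0$. So $u\mapsto(u,0)$ is a homomorphism on each unitriangular group. Every Steinberg relation takes place in one of these groups. Hence $x_{ij}(a)\mapsto(E_{ij}(a),0)$ defines a homomorphism $\varphi:\St(F)\to E(F)$.

Let $\C L\subset\Omega^2_F$ be the group of logarithmic forms. For diagonal matrices $\delta,\delta'$ we have $(\delta|\delta')\in\C L$, so the pairs $(\delta,\alpha)$ with $\delta$ diagonal and $\alpha\in\C L$ form a subgroup. The second component of $\varphi(h_{ij}(s))$ involves no differential other than $ds$, so it vanishes. Thus this subgroup contains the image of each symbol $\{s,t\}=[h_{12}(s),h_{13}(t)]$. Symbols generate $K_2(F)$ by \cite[\S9]{Milnor}, so $\varphi(K_2(F))\subset\C L$.

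It follows that the subgroup $E_0:=\varphi(\St(F))\cdot\C L$ meets $\Omega^2_F$ in $\C L$. It contains $(u,0)$ for $u$ unitriangular and $(\delta,0)$ for $\delta$ diagonal, hence $(b,0)$ for $b$ triangular. It surjects onto $\SL(F)$ and the extension is central, so it also contains all commutators of $E(F)$. So the lifts of all basic factors lie in $E_0$, and the lemma follows.
\end{proof}

\section{Bounded factorizations in characteristic zero}

In this section we assume Conjecture~\ref{vojta}. Let $F\subset\mathfrak{F}$ be finitely generated over $\Qb$. We call a form on $F$ \textit{integral} if it lies in the image of $\Omega^p_{F\cap\mathfrak{O}}$. Products of integral forms are integral, and $\dlog y$ is integral for non-zero $y\in F\cap\mathfrak{k}$. The first lemma shows that integrality descends to subfields.

\begin{lemma}\label{descent}
Let $\theta_1,\theta_2$ be non-zero logarithmic integral $p$-forms on $F$ which lie in $\Omega^p_{F_0}$ for a subfield $\Qb\subset F_0\subset F$. Then $F_0$ has a smooth projective model with a simple normal crossings divisor $D_0$ such that $\nn(D_0)=0$ and $\dv\theta_i+D_0\geq0$ for $i=1,2$.
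\end{lemma}

\begin{proof}
The forms $\theta_i$ are polynomial expressions in finitely many $z_j\in F\cap\mathfrak{O}$ and their differentials. Choose a smooth projective model $X$ of $F$ on which each $z_j$ is a morphism to $\mathbb{P}^1$, and let $D$ be the sum of their polar divisors. Then the $\theta_i$ are regular outside $D$, and $\nn(D)=0$ by (H3).

By flattening \cite{RG} and resolution of singularities, there are a smooth projective model $X_0$ of $F_0$ and a normal projective model $X'$ of $F$, with a birational morphism $\pi:X'\to X$ and an equidimensional morphism $\phi:X'\to X_0$. Let $D'$ be the sum of the prime divisors of $X_0$ along which $\theta_1$ or $\theta_2$ has a pole. By equidimensionality, every component of $\phi^*D'$ dominates a component of $D'$. By Lemma~\ref{poles}, one of the $\theta_i$ has a pole along it, so $\pi$ maps it into $D$. Thus $\phi^*D'\leq m\,\pi^*D$ for some $m$, and $\nn(D')=0$ by (H1) and (H2).

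Take a log resolution of $(X_0,D')$ which is an isomorphism outside $D'$, and let $D_0$ be the reduced preimage of $D'$. Then $\nn(D_0)=0$. The $\theta_i$ are regular outside $D_0$, and their poles are simple by Lemma~\ref{poles}.
\end{proof}

\begin{lemma}\label{ratio}
Let $\theta_1,\theta_2$ be non-zero decomposable $p$-forms on $F$ which are logarithmic and integral. If $\theta_1=f\theta_2$ with $f\in F$, then $f\in\mathfrak{k}$.
\end{lemma}

\begin{proof}
We may assume $p\geq1$. Among the subfields $\Qb\subset F_0\subset F$ with $\theta_1,\theta_2\in\Omega^p_{F_0}$, choose one of minimal transcendence degree. Then $f\in F_0$. Let $X_0$ and $D_0$ be the model and the divisor from Lemma~\ref{descent}, and let $\C K$ be the foliation on $X_0$ defined by either of the $\theta_i$.

\begin{claim}
The divisor $K_{\C K}$ is pseudo-effective.
\end{claim}

Suppose not. By Theorem~\ref{foliation}, there is a subfield $F_1\subset F_0$ of smaller transcendence degree such that $\iota_\partial\theta_i=0$ for all $F_1$-derivations $\partial$ of $F_0$. We may take $F_1$ algebraically closed in $F_0$. Let $y_1,\dots,y_m$ be a transcendence basis of $F_1$. Then $\theta_i=\sum_Ia_I\,dy_I$ with $a_I\in F_0$. Since $\theta_i$ is closed, all $F_1$-derivations kill the $a_I$, so $a_I\in F_1$. Hence $\theta_1,\theta_2\in\Omega^p_{F_1}$, which contradicts the choice of $F_0$. This proves the claim.

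The divisors $E_i:=\dv\theta_i+D_0$ are effective. By \eqref{adjunction}, (H2) and (H4),
\begin{equation*}
\hh(E_i)=\hh(K_{X_0}+D_0)-\hh(K_{\C K})\leq\nn(D_0)=0.
\end{equation*}
As $\dv f=E_1-E_2$, we get $\hh(f)=0$ from (H3).
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{small_form}
Put $F_{\mathfrak{k}}:=F\cap\mathfrak{k}$ and let $e$ be the transcendence degree of $F$ over $F_{\mathfrak{k}}$. For every logarithmic integral $2$-form $\omega$ on $F$ there is an $\omega_0\in\Omega^2_{F_{\mathfrak{k}}}$ with $\rk(\omega-\omega_0)\leq2e$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_M$ be a transcendence basis of $F_{\mathfrak{k}}$ over $\Qb$ and put $\eta_j:=\dlog y_j$. Let $W\subset\Omega^1_F$ be a minimal $F$-subspace containing the $\eta_j$ with $\omega\in\bigwedge^2W$. Extend the $\eta_j$ to a basis of $W$ by elements indexed by a set $I$, so $|I|\leq e$. Let $Q$ be the skew-symmetric matrix of $\omega$ in this basis. It is indexed by $I\sqcup[M]$, where $[M]=\{1,\dots,M\}$. We write $Q_T$ for its principal submatrix on a subset $T$.

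The rows of $Q$ indexed by $I$ are linearly independent. Indeed, a relation among them would give a hyperplane $W'\subset W$ containing the $\eta_j$ with $\omega\in\bigwedge^2W'$.

We next find $J_0\subset[M]$ with $|J_0|\leq|I|$ such that $Q_{I\cup J_0}$ is invertible. Choose $I_1\subset I$ maximal with $Q_{I_1}$ invertible, and put $I_2:=I\setminus I_1$. In the Schur complement of $Q_{I_1}$, the block $I_2\times I_2$ is zero and the rows indexed by $I_2$ are still independent. So some block $I_2\times J_0$ with $J_0\subset[M]$ and $|J_0|=|I_2|$ is invertible. This $J_0$ has the required property. Put $T:=I\cup J_0$.

For $J\subset[M]$ with $|I|+|J|=2m$, we have
\begin{equation*}
\omega^m\wedge\bigwedge_{j\in[M]\setminus J}\eta_j=\pm m!\,\Pf(Q_{I\cup J})\cdot{\rm vol}_W,
\end{equation*}
where ${\rm vol}_W$ is the product of the basis vectors of $W$. The left side is logarithmic and integral, and the right side is decomposable. So Lemma~\ref{ratio} shows that
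\begin{equation*}
\Pf(Q_{T\cup\{j,l\}})/\Pf(Q_T)\in F_{\mathfrak{k}}\qquad\text{for distinct }j,l\in[M]\setminus J_0.
\end{equation*}
Up to sign, these quotients are the entries of the Schur complement $Q'$ of $Q_T$ in $Q$. Thus $Q'$, extended by zeros, is the matrix of a form $\omega_0\in\Omega^2_{F_{\mathfrak{k}}}$. Finally, $\rk(\omega-\omega_0)=|T|\leq2e$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Enlarging $S$, we may assume that it is the set of all places above a finite set of places of $\mathbb{Q}$. Let $G$ be the identity component of the Zariski closure of $\rho(\Gamma)$ over $\Qb$, with Lie algebra $\mathfrak{g}\subset\mathfrak{sl}_n$. Put $\Gamma_0:=\rho^{-1}(G)$. Then $G$ is not solvable and $\rho(\Gamma_0)$ is dense in $G$. The entries of $\rho(\gamma)$ have height $O(|\gamma|+1)$. Set
\begin{equation*}
c:=(6L+4)n^2,\qquad r:=c+1.
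\end{equation*}
We will construct a product of $r$ commutators from one large element and $2r$ small ones.

\begin{claim}
There are $\gamma_0\in\Gamma_0$, $X,Y\in\mathfrak{g}$ and $\lambda\in\Qb^*$, not a root of unity, such that the function $\beta(y):=\tr(yXy^{-1}Y)$ on $G$ satisfies $\beta(\rho(\gamma_0)^k)=\lambda^k$ for all $k$.
\end{claim}

The kernel $\mathfrak{n}$ of the trace form on $\mathfrak{g}$ is a $G$-stable ideal, and it is solvable by Cartan's criterion. So the non-zero semisimple algebra $\mathfrak{s}:=\mathfrak{g}/{\rm rad}\,\mathfrak{g}$ is a quotient of $\mathfrak{g}/\mathfrak{n}$. The eigenvalues of $\rho(\Gamma_0)$ on $\mathfrak{s}$ have bounded degree over $\mathbb{Q}$. If they were all roots of unity, they would have bounded order. By density the same would hold for all of $G$, which is absurd, as the image of $G$ contains a non-trivial torus. So some $\rho(\gamma_0)$ has an eigenvalue $\lambda$ on $\mathfrak{g}/\mathfrak{n}$ which is not a root of unity. Let $X$ lift an eigenvector and choose $Y$ with $\tr(XY)=1$. This proves the claim.

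Let $x:=(\rho(\gamma_0)^k)_k\in G(\mathfrak{O})$. Then $\hh(\beta(x))=h(\lambda)>0$, so $\beta(x)$ is transcendental over $\mathfrak{k}$. Let $\bar{\mathfrak{k}}$ be the algebraic closure of $\mathfrak{k}$ in an algebraic closure of $\mathfrak{F}$, and let $Z$ be the Zariski closure of $x$ in $G_{\bar{\mathfrak{k}}}$. The function $\beta$ is not constant on $Z$, so we can choose
\begin{equation*}
x_1,x_2\in Z(\bar{\mathfrak{k}})\qquad\text{with }\beta(x_1)\neq\beta(x_2).
\end{equation*}
Let $F_1\subset\mathfrak{k}$ be a finitely generated extension of $\Qb$ over which the entries of $x_1$ and $x_2$ are algebraic.

\begin{claim}
There are tuples $\gamma(k)\in\Gamma_0^{2r}$ with components of length at most $k$, such that $g:=(\rho(\gamma(k)))_k$ has entries in $\mathfrak{k}$ and is a generic point of $G^{2r}$ over $F_1$.
\end{claim}

The field $F_1$ is countable. Enumerate the non-zero elements of $F_1\otimes\Qb[G^{2r}]$ as $f_1,f_2,\dots$. Representing its coefficients by sequences, view $f_j$ as a sequence of functions $f_{j,k}\in\Qb[G^{2r}]$. By density, for each $m$ there is a tuple $\gamma^{(m)}\in\Gamma_0^{2r}$ such that $f_1,\dots,f_m$ do not vanish at $\rho(\gamma^{(m)})$. Let $\ell_m$ be the maximal length of its components. The set
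\begin{equation*}
U_m:=\{k\geq m(\ell_m+1)\mid f_{j,k}(\rho(\gamma^{(m)}))\neq0\text{ for }j\leq m\}
\end{equation*}
belongs to $\C U$. Put $\gamma(k):=\gamma^{(m)}$ for the largest $m$ with $k\in U_m$, and $\gamma(k):=1$ if there is none. For $k\in U_j$, the components of $\gamma(k)$ have length at most $k/j$ and $f_{j,k}(\rho(\gamma(k)))\neq0$. This proves the claim.

Write $\gamma(k)=(\gamma_{1,k},\gamma'_{1,k},\dots,\gamma_{r,k},\gamma'_{r,k})$ and $g=(g_1,g_1',\dots,g_r,g_r')$. Define
\begin{equation*}
A_k:=\prod_{i=1}^r\,[\gamma_0^k\,\gamma_{i,k}\,\gamma_0^{-k},\ \gamma'_{i,k}]\in[\Gamma,\Gamma].
\end{equation*}
Then $|A_k|=O(k)$. Suppose that each $\rho(A_k)$ is a product of $L$ basic factors in $\SL_n(R)$ with parameters of height at most $C(|A_k|+1)$. The types of the factors are the same for almost all $k$. So we obtain a sequence $\mathbf{b}$ of $L$ basic factors in $\SL_n(\mathfrak{O})$ having the same product as
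\begin{equation*}
\mathbf{a}:=\bigl([xg_1x^{-1},g_1'],\dots,[xg_rx^{-1},g_r']\bigr).
\end{equation*}

Let $F$ be generated over $F_1$ by the entries of $x$ and $g$ and the parameters of $\mathbf{b}$. As $F_1(g)\subset F_{\mathfrak{k}}$, the transcendence degree of $F$ over $F_{\mathfrak{k}}$ is at most $(2L+1)n^2$. The form $\omega(\mathbf{a})-\omega(\mathbf{b})$ is integral, and it is logarithmic by Lemma~\ref{log_lemma}. So Lemma~\ref{small_form} and \eqref{short} give an $\omega_0\in\Omega^2_{F_{\mathfrak{k}}}$ with
\begin{equation}\label{almost_const}
\rk(\omega(\mathbf{a})-\omega_0)\leq2(2L+1)n^2+2Ln^2.
\end{equation}

The form $\omega(\mathbf{a})$ is the value at $(x,g)$ of a regular $2$-form $\Theta$ on $G\times G^{2r}$. For a point $y$ of $G$, let $\Theta_y$ be the restriction of $\Theta$ to $\{y\}\times G^{2r}$. In a basis of $\Omega^1_{F_{\mathfrak{k}}}$, the form $g^*\Theta_y-\omega_0$ is a matrix whose entries are regular functions of $y$, defined over $F_{\mathfrak{k}}$. Every term of $\omega(\mathbf{a})-g^*\Theta_x$ contains the differential of an entry of $x$, so this difference has rank at most $2n^2$. By \eqref{almost_const}, the closed condition
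\begin{equation*}
\rk(g^*\Theta_y-\omega_0)\leq c
\end{equation*}
therefore holds for $y=x$. So it holds on $Z$, and in particular for $y=x_1$ and $y=x_2$. Subtracting, we see that $g^*(\Theta_{x_1}-\Theta_{x_2})$ has rank at most $2c$.

Since $g$ is generic over $\Qb$, a basis of invariant $1$-forms on $G^{2r}$ pulls back to linearly independent elements of $\Omega^1_{F_{\mathfrak{k}}}$. Since $G^{2r}$ is geometrically integral, $g$ is also generic over $\overline{F}_1$, and $\Theta_{x_1}-\Theta_{x_2}$ is defined over this field. We conclude that
\begin{equation}\label{everywhere}
\Theta_{x_1}-\Theta_{x_2}\text{ has rank at most }2c\text{ at every point of }G^{2r}.
\end{equation}

It remains to evaluate at the identity. The lift of a commutator $[u,v]$ has second component $(u|v)-(v|u)+(uv\,|\,(vu)^{-1})$. At $u=v=1$ this equals $2\tr(du\wedge dv)$. Also $d[u,v]=0$ at this point, so multiplying the lifts produces no further terms. Hence at the identity of $G^{2r}$,
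\begin{equation*}
\Theta_y=2\sum_{i=1}^r\tr\bigl(y\,dg_i\,y^{-1}\wedge dg_i'\bigr).
\end{equation*}
So $\Theta_{x_1}-\Theta_{x_2}$ is there a direct sum of $r$ alternating forms on $\mathfrak{g}\oplus\mathfrak{g}$. Each of them takes the value $2(\beta(x_1)-\beta(x_2))\neq0$ on the pair $(X,0),(0,Y)$. The rank is thus at least $2r>2c$, which contradicts \eqref{everywhere}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_groups}]
Embed $\Gamma$ in $\SL_n(B)$ for a finitely generated domain $B$ of characteristic zero. Virtually solvable linear groups of degree $n$ in characteristic zero have a solvable subgroup whose index and derived length are bounded in terms of $n$, see \cite{Weh}. So they satisfy a common non-trivial law. By the Tits alternative, some tuple in $\Gamma$ violates this law, and it still does so after a suitable specialization $B\to\Qb$. This gives a homomorphism $\rho:\Gamma\to\SL_n(R)$ as in Theorem~\ref{main_thm}.

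By the Lie--Kolchin theorem, a finite index subgroup of each $\rho(\Lambda_j)$ is conjugate under $\SL_n(\Qb)$ to a triangular group. Enlarge $R$ so that the conjugating matrices, a set of coset representatives and the elements of $\rho(\Sigma)$ are products of elementary matrices over $R$. Note also that $g\sigma g^{-1}=[g,\sigma]\sigma$. So the image of each factor allowed in the corollary is a product of a bounded number of basic factors with parameters of height $O(|A|+1)$. Theorem~\ref{main_thm} now applies with larger $L$ and $C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_Z}]
We have $\log\|A\|=O(|A|+1)$, so (1) is a special case of Theorem~\ref{main_thm}. For (2), Suslin's theorem \cite{Suslin} shows that $P\oplus1$ is a product of elementary matrices over $\mathbb{Q}[t_1,\dots,t_m]$, hence over $R[t_1,\dots,t_m]$ for some $R=\mathbb{Z}[1/s]$. So $P(t)\oplus1$ is a product of a fixed number of elementary matrices over $R$ of height $O(\log(2+\max_i|t_i|))$. Apply Theorem~\ref{main_thm} to the inclusion $\SL_n(\mathbb{Z})\subset\SL_{n+1}(R)$.
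\end{proof}

\section{Bounded factorizations in positive characteristic}

Over $\mathbb{F}_q[T]$, factorizations of bounded degree are the points of a variety, so we can bound its dimension and count. To avoid inseparability we work in $K_2$, written additively, instead of with differential forms. The following lemma adapts the argument of \cite{vdK}.

\begin{lemma}\label{symbols}
There is an $N=N(n,L)$ with the following property. Let $k'$ be an algebraically closed field and $A\in\SL_n(k'[T])$ a matrix of the shape \eqref{shape}, with $b=\prod_{i=1}^d(T-\alpha_i)$. If $A$ is a product of $L$ basic factors in $\SL_n(k'[T])$ and $\tau\in k'$ is not a root of $b$, then $\sum_i\{a(\alpha_i),\tau-\alpha_i\}$ is a sum of $N$ symbols in $K_2(k')$.
\end{lemma}

\begin{proof}
We first note that there is a function $N_0$ such that, over any field, a product of $m$ Steinberg generators which lies in $K_2$ is a sum of $N_0(m)$ symbols. Otherwise take a sequence of counterexamples, all using the same pattern of indices. Their ultraproduct lies in $K_2$ of the ultraproduct of the fields, so it is a finite sum of symbols. This identity follows from finitely many Steinberg relations. So it holds in almost all of the fields, which is a contradiction.

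Put $F:=k'(T)$. We lift $A$ to $\St(k'[T])$ as follows. A triangular factor is a product of a bounded number of elementary matrices over $k'[T]$, and we lift these. For a factor $[g,g']$ we take the commutator of lifts of $g$ and $g'$, which exist as $k'[T]$ is Euclidean. In $\St(F)$ this commutator does not depend on the lifts, and over a field there are lifts of bounded length. So $A$ has a lift in $\St(k'[T])$ whose image $\tilde A\in\St(F)$ is a product of a number of generators bounded in terms of $n$ and $L$.

There are two further lifts of $A$ to $\St(F)$, namely
\begin{equation*}
A':=x_{21}(e/b)\,w_{12}(b)\,x_{21}(a/b),\qquad A'':=x_{21}(c/a)\,h_{12}(a)\,x_{12}(b/a).
\end{equation*}
Substitute $x_{12}(t)=x_{21}(1/t)w_{12}(t)x_{21}(1/t)$ into $A''$ and move the first factor past $h_{12}(a)$. Since $c/a+1/(ab)=e/b$, this gives
\begin{equation*}
A''=x_{21}(e/b)\,h_{12}(a)\,w_{12}(b/a)\,x_{21}(a/b).
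\end{equation*}
By \cite[\S9]{Milnor}, it follows that $A''A'^{-1}=\pm\{a,b/a\}$, with a universal sign.

The element $\kappa:=\tilde AA'^{-1}\in K_2(F)$ is a sum of $N_1$ symbols, with $N_1$ depending only on $n$ and $L$. The tame symbol at a point $\alpha\in k'$ vanishes on the image of $K_2$ of the local ring at $\alpha$, see \cite{DS}. If $b(\alpha)\neq0$, then $\tilde A$ and $A'$ are both defined over this local ring, so $\kappa$ has trivial tame symbol at $\alpha$. If $\alpha=\alpha_i$, then $a(\alpha)\neq0$, and $\tilde A$ and $A''$ are both defined over it. So there $\kappa$ has the same tame symbol as $\pm\{a(\alpha_i),T-\alpha_i\}$. Milnor's exact sequence \cite[Theorem~2.3]{Milnor70} now gives
\begin{equation*}
\pm\kappa-\sum_i\{a(\alpha_i),T-\alpha_i\}\in K_2(k').
\end{equation*}
Taking leading coefficients at $T=\tau$ and at $T=\infty$ defines two homomorphisms $K_2(F)\to K_2(k')$. Both send symbols to symbols and are the identity on $K_2(k')$. They send $\{a(\alpha_i),T-\alpha_i\}$ to $\{a(\alpha_i),\tau-\alpha_i\}$ and to $0$ respectively. Applying their difference proves the lemma with $N=2N_1$.
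\end{proof}

\begin{proof}[Proof of Theorem~\ref{ff_thm}]
Fix one of the $3^L$ possible sequences of types of factors. Take as variables the coefficients of the parameters, which have degree at most $Cd$, together with the $2d$ free coefficients of $a$ and $b$. There are at most $m:=2n^2L(Cd+1)+2d$ variables. We require that the factors have determinant one and the given types, and that their product has the shape \eqref{shape} with the given $a$ and $b$, except that $b$ need not be squarefree. Writing inverses as adjugates, we obtain equations of degree at most $2nL$. By B\'ezout's inequality, the degrees of the irreducible components of their solution set over $k:=\overline{\mathbb{F}}_q$ sum to at most $(2nL)^m$.

Let $W$ be a component on which $b$ is generically squarefree. Let $Y$ be the closure of its projection to the space of pairs $(a,b)$, and put $\delta:=\dim Y$. We claim that $\delta\leq d+N$, with $N$ as in Lemma~\ref{symbols}.

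Apply that lemma to the generic point of $W$, with $k'$ an algebraic closure of $k(W)$ and some $\tau\in k$. The $2d$ elements $a(\alpha_i)$ and $\tau-\alpha_i$ generate a finite extension of $k(Y)$, so $\delta$ of them are algebraically independent over $k$. Order $\mathbb{Q}^\delta$ lexicographically and choose a valuation $v:k'^*\to\mathbb{Q}^\delta$ sending these $\delta$ elements to the standard basis. As $v(f)\wedge v(1-f)=0$, the rule $\{f,f'\}\mapsto v(f)\wedge v(f')$ defines a homomorphism $K_2(k')\to\bigwedge^2\mathbb{Q}^\delta$. Hence
\begin{equation*}
\sum_{i=1}^dv(a(\alpha_i))\wedge v(\tau-\alpha_i)
\end{equation*}
has rank at most $2N$. But this is the image of a non-degenerate element of $\bigwedge^2\mathbb{Q}^{2d}$ under a surjection $\mathbb{Q}^{2d}\to\mathbb{Q}^\delta$. So its rank is at least $2d-2(2d-\delta)=2(\delta-d)$, and the claim follows.

We have $\deg Y\leq\deg W$, and an affine variety $Y$ over $k$ has at most $\deg Y\cdot q^{\dim Y}$ points with coordinates in $\mathbb{F}_q$. Summing over the components and the types gives the stated bound. Since $|\C M_d|\geq(q^2/4)^d$, the proportion in question is at most a constant independent of $d$ times $\bigl(4(2nL)^{2n^2LC+2}/q\bigr)^d$.
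\end{proof}

\section{What remains}

The first problem is to remove the hypothesis from Theorem~\ref{main_thm}. It is used only in the last step of Lemma~\ref{ratio}, but on varieties over which we have no control: they are quotients of the Zariski closure of a hypothetical sequence of small factorizations. This is the main difference from \cite{CRRZ}, where the unknowns are $S$-units and Laurent's theorem applies.

In positive characteristic, the restriction on $q$ comes from B\'ezout's inequality, which counts all geometric components although only points over $\mathbb{F}_q$ matter. We expect the restriction to be unnecessary:

\begin{conjecture}
For all $q$, $n$, $L$ and $C$, the proportion of elements of $\C M_d$ which are products of $L$ basic factors with parameters of degree at most $Cd$ tends to zero as $d\to\infty$.
\end{conjecture}

Finally, there is the question of bounded elementary generation of $\SL_n(\mathbb{Z}[T])$. A bounded factorization of $\prod_i[E_{12}(T)\gamma_iE_{12}(-T),\gamma_i']$, for fixed $\gamma_i,\gamma_i'\in\SL_n(\mathbb{Z})$, would specialize to factorizations of polynomial size over $\mathbb{Z}$. However, the exponent would depend on the $\gamma_i$ and $\gamma_i'$, while the argument above needs one exponent for a Zariski dense set of them. So this question stays open, even under Vojta's conjecture.

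\end{document}
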